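\documentclass[oneside,reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\ld}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\g}{\nabla}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[A semilinear Bernoulli problem in the plane]{A short proof of free boundary regularity for a semilinear Bernoulli problem in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng and Du proved that minimizers of a semilinear one-phase Bernoulli functional in two dimensions have regular free boundaries. We give a short proof of their theorem which uses no improvement of flatness, monotonicity formula, epiperimetric inequality or geometric measure theory. One blow-up shows that $|\g\psi|$ attains its boundary values continuously. A power of the minimizer $\psi$ is then a barrier for $\log|\g\psi|$, and the resulting bound on $D^2\psi$ can be integrated up to the free boundary. The H\"older exponent of the data is preserved.
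\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the free boundary problem
\begin{equation}\label{a1}
\left\{\begin{array}{ll}
-\Delta\psi=f(\psi)&\text{in }\ \Om\cap\{\psi>0\},\\[2pt]
|\g\psi|=\ld(X)&\text{on }\ \Gamma=\Om\cap\p\{\psi>0\},
\end{array}\right.
\end{equation}
in a bounded domain $\Om\subset\R^2$, where $X=(x,y)$, $f\in C^{1,\beta}$, $\ld\in C^{0,\beta}$ is positive, and $0<\beta<1$. In hydrodynamics $\psi$ is the stream function of a steady ideal flow with vorticity $f(\psi)$, and $\Gamma$ is a free streamline on which the speed is prescribed. The solutions we study are minimizers of
$$J(\psi)=\int_\Om\left(|\g\psi|^2+F(\psi)+\ld^2(X)I_{\{\psi>0\}}\right)dX,\qquad F(t)=-2\int_0^tf(s)\,ds,$$
where $I_A$ stands for the indicator function of $A$.

For $f\equiv0$ the regularity theory was created by Alt and Caffarelli \cite{AC}, and it was carried over to quasilinear equations by Alt, Caffarelli and Friedman \cite{ACF}. Cheng and Du \cite{CD} treated \eqref{a1}. Their main result \cite[Theorems 3.14 and 3.15]{CD} says that $\Gamma$ is locally a $C^{k+1,\alpha}$ curve, $\alpha<\beta$, if $\ld\in C^{k,\beta}$ and $f\in C^{\max\{1,k-1\},\beta}$, and that $\Gamma$ is analytic if the data are. It includes an estimate of the normal in flat discs. They applied this result to jets and cavities with vorticity. Their proof follows the plan of \cite{AC}: non-degeneracy, finite perimeter, a representation of the measure $\Delta\psi$, classification of blow-up limits, a non-homogeneous blow-up, and an iteration of flatness classes.

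Two shorter routes are known. In the first, one classifies blow-up limits by the monotonicity formula of Weiss \cite{W} and then applies the theorem of De Silva \cite{DS}. The latter is proved by a partial Harnack inequality, linearization to a Neumann problem, and iterated improvement of flatness. This is now the standard approach (see \cite{V,FR}), and Du and Yang \cite{DY} carried it out for \eqref{a1} in all dimensions. In the second route, due to Spolaor and Velichkov \cite{SV} for $f\equiv0$ in the plane, the Weiss formula is combined with an epiperimetric inequality. In both, the main work is to prove that the distance to a half-plane solution decays from one scale to the next.

Our purpose is to prove the theorem of Cheng and Du without any such decay argument (see Theorem \ref{T1}, Corollary \ref{T2} and Theorem \ref{T3}). We obtain it with $\alpha=\beta$. After the Lipschitz bound, the proof has three steps.
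\begin{enumerate}
\item The speed $|\g\psi|$ tends to $\ld$ as $\psi\downarrow0$. We blow up around points where $\psi$ is \emph{positive}, taking the value of $\psi$ as the scale. The limit is then automatically nontrivial, and we do not need to know that it is a minimizer.
\item Since $|\g\psi|\geq c>0$ near $\Gamma$, we have $\Delta\psi^\beta\leq-c\psi^{\beta-2}$ there, whatever the shape of $\Gamma$. In the plane $\log|\g\psi|$ is harmonic up to lower order terms, and its gradient controls $D^2\psi$. The maximum principle gives $|D^2\psi|\leq C\psi^{\beta-1}$.
\item This bound is integrable along segments on which $\psi$ grows linearly. It follows that $\g\psi$ is H\"older continuous up to $\Gamma$, and that $\Gamma$ is a graph.
\end{enumerate}
The $C^{1,\beta}$ result thus needs from elliptic theory only the maximum principle and interior estimates for the Poisson equation. For higher regularity we add the Schauder theory of the Dirichlet problem. For analyticity we quote the same theorem of Morrey as \cite{CD}. No result on free boundaries is assumed. The applications in \cite[Section 4]{CD} are not revisited here.

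Several ingredients are borrowed. Harmonic replacement and the competitor $(\psi-\xi)^+$ with a logarithmic cut-off $\xi$ come from \cite{AC}. There and in \cite[Lemma 3.6]{CD} this competitor bounds $|\g\psi|$ from below on average, whereas we extract a pointwise bound. The blow-up at points of almost maximal gradient is a known device, see \cite{ACF} and \cite[Lemma 3.5]{CD}. We finish it with the comparison by which one usually shows that minimizers are viscosity solutions, cf.\ \cite{V}. The dyadic summation in Lemma \ref{L2} is Campanato's. The logarithm of the complex velocity is the classical variable of free streamline theory \cite{BZ}, where it is used together with a conformal map of the fluid region. Closest in spirit to our second step is the work of An-Lacroix \cite{An}, who uses an elliptic equation for $\log|\g u|$ to obtain uniform $C^{2,\alpha}$ estimates in a Bernoulli-type problem, assuming $C^{1,\alpha}$ regularity. What we add is that, by means of the barrier $\psi^\beta$, such an equation can be used before anything is known about the geometry of $\Gamma$.

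\section{Lipschitz continuity and non-degeneracy of the gradient}

In this section we show that minimizers are locally Lipschitz and that they satisfy the Bernoulli condition as an ordinary limit.

\subsection{The variational problem}

The hypotheses are those of \cite{CD}. The domain $\Om\subset\R^2$ is bounded, connected and Lipschitz. For some $\beta\in(0,1)$ we have $f\in C^{1,\beta}(\R)$ and $\ld\in C^{0,\beta}(\bar\Om)$, with
$$0\leq f\leq\Lambda\ \text{ on }(-\infty,0],\qquad-\Lambda\leq f'\leq0\ \text{ on }\R,\qquad0<\ld_1\leq\ld\leq\ld_2.$$
Hence $F$ is convex, and $F\geq0$ on $(-\infty,0]$. A function $\Psi\in C(\bar\Om)\cap C^2(\Om)$ is given, with $\Psi>0$ and $\Delta\Psi+f(\Psi)\leq0$ in $\Om$. Let $S\subset\p\Om$ have positive length, let $\Psi_0\in H^1(\Om)$ satisfy $0\leq\Psi_0\leq\Psi$ on $S$, and put
$$K=\{v\in H^1(\Om)\mid v\leq\Psi\ \text{a.e. in }\Om,\ \ v=\Psi_0\ \text{on }S\}.$$
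Throughout, $\psi$ is a \emph{minimizer}, that is, $\psi\in K$ and $J(\psi)=\min_KJ$. We write
$$\Om_+=\Om\cap\{\psi>0\},\quad\Om_0=\Om\cap\{\psi=0\},\quad M_0=\max_{\bar\Om}\Psi,\quad M=\max_{[0,M_0]}|f|,$$
and $|A|$ for the area of $A$. Constants may depend on the data $\Om,\beta,f,\ld,M_0$ and on a compact set $D\subset\Om$, but not on the minimizer.

We first remove the constraint and compare $J$ with
$$E(v)=\int_\Om\left(|\g v|^2+\ld^2I_{\{v>0\}}\right)dX.$$

\begin{lemma}\label{L1}
We have $0\leq\psi\leq M_0$. If $v\in H^1(\Om)$ and $v-\psi$ has compact support in $\Om$, then $J(\psi)\leq J(v)$ and
\begin{equation}\label{b1}
E(\psi)\leq E(v)+2M\int_\Om|v-\psi|\,dX.
\end{equation}
\end{lemma}

\begin{proof}
Since $\psi^+\in K$, we have $0\geq J(\psi)-J(\psi^+)\geq\int_\Om|\g\psi^-|^2dX$. So $\psi^-$ is constant, and it vanishes on $S$. Thus $0\leq\psi\leq\Psi\leq M_0$.

The function $w=(v-\Psi)^+$ has compact support. Moreover $v-w=\min\{v,\Psi\}$ belongs to $K$ and has the same positivity set as $v$. As $F$ is convex and $\Psi$ is a supersolution,
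$$J(v)-J(v-w)\geq2\int_\Om\left(\g\Psi\cdot\g w-f(\Psi)w\right)dX\geq0.$$
Hence $J(\psi)\leq J(v)$. This implies \eqref{b1} when $0\leq v\leq M_0$, because $|F'|\leq2M$ on $[0,M_0]$. In general we replace $v$ by $\min\{v^+,M_0\}$, which does not increase the right-hand side of \eqref{b1}.
\end{proof}

\subsection{Lipschitz continuity of the minimizer}

The next estimate yields continuity and linear growth. In Section 3 it will also bound the area of $\Om_0$ from below.

\begin{lemma}\label{L2}
The minimizer is continuous in $\Om$. If $\bar B_r(X)\subset\Om$ and $r\leq1$, then
\begin{equation}\label{b2}
\Big|\psi(X)-\fint_{B_r(X)}\psi\Big|\leq C\left(r^{1/2}|B_r(X)\cap\Om_0|^{1/4}+r^2\right)\leq Cr.
\end{equation}
\end{lemma}

\begin{proof}
All discs are centered at $X$. For $s\leq r$, let $v\in H^1(\Om)$ be harmonic in $B_s$ and equal to $\psi$ elsewhere, and put $a=\|\g(\psi-v)\|_{L^2}$. Poincar\'e's inequality gives $\int_{B_s}|\psi-v|\leq Cs^2a$. By \eqref{b1},
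$$a^2=\int_{B_s}\left(|\g\psi|^2-|\g v|^2\right)\leq\ld_2^2|B_s\cap\Om_0|+Cs^2a,$$
so that $a\leq C(|B_s\cap\Om_0|^{1/2}+s^2)$. Since $v$ has the same average on $B_s$ and on $B_{s/2}$,
$$\Big|\fint_{B_s}\psi-\fint_{B_{s/2}}\psi\Big|\leq5\fint_{B_s}|\psi-v|\leq Ca\leq C\left(s^{1/2}|B_r\cap\Om_0|^{1/4}+s^2\right).$$
Now sum over $s=2^{-j}r$, $j\geq0$. The averages over $B_{2^{-j}r}(X)$ are continuous in $X$ and converge uniformly. Their limit is therefore a continuous representative of $\psi$, and it satisfies \eqref{b2}.
\end{proof}

In particular $\Om_+$ is open. Variations supported in $\Om_+$ give $-\Delta\psi=f(\psi)$ there, and $\psi\in C^3(\Om_+)$ by interior regularity. Set $d(X)=\dist(X,\R^2\setminus\Om_+)$. We shall often use the interior gradient estimate for $C^2$ functions \cite[Theorem 3.9]{GT},
\begin{equation}\label{b3}
|\g w(X)|\leq C\Big(\frac1r\sup_{B_r(X)}|w|+r\sup_{B_r(X)}|\Delta w|\Big).
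\end{equation}

\begin{proposition}\label{P1}
For every compact set $D\subset\Om$,
$$\psi\leq Cd,\qquad|\g\psi|\leq C,\qquad|D^2\psi|\leq C/d\qquad\text{in }D\cap\Om_+.$$
Consequently, minimizers are locally Lipschitz in $\Om$, with uniform constants.
\end{proposition}

\begin{proof}
Let $X\in D\cap\Om_+$ and $d=d(X)$. We claim that $\psi\leq Cd$ in $B_d(X)$. If $4d\geq\min\{1,\dist(D,\p\Om)\}$, this follows from $\psi\leq M_0$. Otherwise there is $Y\in\Gamma$ with $|X-Y|=d$. For $Z\in B_d(X)$ we use \eqref{b2}, first at $Z$ and then at $Y$, to get
$$\psi(Z)\leq Cd+\fint_{B_d(Z)}\psi\leq Cd+9\fint_{B_{3d}(Y)}\psi\leq Cd.$$
Now \eqref{b3} gives $|\g\psi|\leq C$ in $B_{d/2}(X)$. Since $\Delta\g\psi=-f'(\psi)\g\psi$, a second use of \eqref{b3} gives $|D^2\psi(X)|\leq C/d$. The Lipschitz bound follows by integration along segments, as $\psi$ is continuous and vanishes outside $\Om_+$.
\end{proof}

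\subsection{Non-degeneracy of the gradient}

The following proposition contains the only blow-up in the paper.

\begin{proposition}\label{P2}
For every compact set $D\subset\Om$ and every $\e>0$ there is $\delta>0$ such that all minimizers satisfy
$$\big||\g\psi|-\ld\big|\leq\e\qquad\text{in }D\cap\{0<\psi<\delta\}.$$
\end{proposition}

\begin{proof}
Fix $X_0\in D$ and put $\ld_0=\ld(X_0)$. Consider sequences of minimizers $\psi_n$ and points $X_n\in\Om$ such that
\begin{equation}\label{b4}
X_n\to X_0,\qquad0<\rho_n:=\psi_n(X_n)\to0.
\end{equation}
Since $D$ is compact, it is enough to show that every such sequence has a subsequence along which $|\g\psi_n(X_n)|\to\ld_0$. Let $\ell$ be the supremum of $\limsup|\g\psi_n(X_n)|$ over all sequences \eqref{b4}. It is finite by Proposition \ref{P1}. By a diagonal argument, $|\g\psi_n(X_n)|\to\ell$ for one of these sequences.

Given any sequence \eqref{b4}, set
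$$u_n(X)=\frac{\psi_n(X_n+\rho_nX)}{\rho_n},\qquad q_n(X)=\ld(X_n+\rho_nX).$$
Then $u_n(0)=1$ and $|\Delta u_n|\leq M\rho_n$ in $\{u_n>0\}$. Also $u_n$ satisfies \eqref{b1} with $q_n$ and $M\rho_n$ in place of $\ld$ and $M$. If $Z_n$ is bounded and $u_n(Z_n)>0$, then the points $X_n+\rho_nZ_n$ again satisfy \eqref{b4}, by the Lipschitz bound. Therefore
\begin{equation}\label{b5}
\limsup_{n\to\infty}\|\g u_n\|_{L^\infty(B_R)}\leq\ell\qquad\text{for every }R>0.
\end{equation}
Along a subsequence, $u_n$ converges locally uniformly in $\R^2$ to an $\ell$-Lipschitz function $u\geq0$ with $u(0)=1$. In $\{u>0\}$ the limit is harmonic, and $\g u_n\to\g u$ locally uniformly there by \eqref{b3}. In particular $\g\psi_n(X_n)\to\g u(0)$.

\medskip
{\bf Step 1.} We prove that $\ell\leq\ld_0$. Suppose that $\ell>\ld_0$, and choose the sequence so that $\g u(0)=\ell e$ with $|e|=1$. Let $U$ be the component of $\{u>0\}$ containing $0$. The harmonic function $\p_eu$ attains its maximum $\ell$ at $0$. Hence $\g u=\ell e$ and $u=1+\ell e\cdot X$ in $U$. Since $u=0$ on $\p U$, the set $U$ is the whole half-plane $\{1+\ell e\cdot X>0\}$. After a rigid change of coordinates, used in this step only, we thus have
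$$u\geq\ell y^+\ \text{ in }\R^2,\qquad u(0)=0.$$

Put $\mu=(\ell+\ld_0)/2$, fix $0<\tau<(\ell-\ld_0)/8$, and define
$$\varphi=\mu y+\tau(2y^2-x^2)+\theta.$$
Then $\Delta\varphi=2\tau$, and $|\g\varphi|\geq\mu-4\tau>\ld_0$ in $B_1$. For $\theta=0$ we have $\varphi<\ell y^+$ on $\p B_1$, and we fix $\theta>0$ so small that this remains true. For large $n$ it follows that $\varphi<u_n$ on $\p B_1$, that $\varphi(0)>u_n(0)$, and that $|\g\varphi|\geq q_n$ in $B_1$. So $w=(\varphi-u_n)^+I_{B_1}$ belongs to $H^1_0(B_1)$ and is not zero. Inequality \eqref{b1} with the competitor $u_n+w$ reads
$$0\leq\int_{\{w>0\}}\left(2\g\varphi\cdot\g w-|\g w|^2+q_n^2I_{\{u_n=0\}}+2M\rho_nw\right)dX.$$
Almost everywhere on $\{w>0\}\cap\{u_n=0\}$ we have $|\g w|=|\g\varphi|\geq q_n$, so the two middle terms have a nonpositive sum. Integrating the first term by parts, we get $0\leq(2M\rho_n-4\tau)\int w\,dX$. This is false for large $n$.

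\medskip
{\bf Step 2.} We prove that $|\g u(0)|=\ld_0$ for an arbitrary sequence \eqref{b4}. Fix $s>0$ with $0<u<2$ on $\bar B_s$. For $R>s$ let
$$\xi(X)=2\min\left\{1,\frac{\log^+(R/|X|)}{\log(R/s)}\right\},\qquad\text{so that}\quad\int|\g\xi|^2dX=\frac{8\pi}{\log(R/s)}.$$
Put $m=\min\{u_n,\xi\}$ and $A_n=\{0<u_n\leq\xi\}$. Inequality \eqref{b1} with the competitor $u_n-m=(u_n-\xi)^+$ gives
$$\int_{A_n}q_n^2\,dX\leq\int\left(|\g m|^2-2\g u_n\cdot\g m+2M\rho_nm\right)dX.$$
The function $m$ is Lipschitz, has compact support and vanishes outside $\{u_n>0\}$. It can therefore be used to test the equation of $u_n$, which gives $|\int\g u_n\cdot\g m|\leq M\rho_n\int\xi$. Since $m=u_n$ on $\{u_n\leq\xi\}$ and $m=\xi$ elsewhere, we obtain
$$\int_{A_n}\left(q_n^2-|\g u_n|^2\right)dX\leq\frac{8\pi}{\log(R/s)}+4M\rho_n\int\xi\,dX.$$
For large $n$ we have $B_s\subset A_n\subset B_R$. By \eqref{b5} and Step 1, the negative part of the integrand on the left tends to zero uniformly. Letting $n\to\infty$, we find
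$$\int_{B_s}\left(\ld_0^2-|\g u|^2\right)dX\leq\frac{8\pi}{\log(R/s)}.$$
Here the integrand is continuous and nonnegative, and $R$ is arbitrary. Hence $|\g u|=\ld_0$ in $B_s$.
\end{proof}

\section{Regularity of the free boundary}

Fix a compact set $D\subset\Om$ and a point of $D\cap\Gamma$, which we take as the origin. Apply Propositions \ref{P1} and \ref{P2} on a compact neighborhood of $D$. Since $d(X)\leq|X|$, there is a constant $r_1\in(0,\frac14]$ such that $\bar B_{4r_1}\subset\Om$ and, in $U=B_{4r_1}\cap\Om_+$,
\begin{equation}\label{c1}
\psi\leq Cd,\qquad\frac{\ld_1}2\leq|\g\psi|\leq C,\qquad|D^2\psi|\leq\frac Cd,\qquad M\psi\leq\frac{(1-\beta)\ld_1^2}8.
\end{equation}
Neither $r_1$ nor the constants below depend on the chosen point. Define
$$h=\log|\g\psi|\ \text{ in }\bar U\cap\Om_+,\qquad h=\log\ld\ \text{ on }\bar U\cap\Gamma.$$
Then $|h|\leq C$, and $h$ is continuous on $\bar U$ by Proposition \ref{P2}.

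\subsection{Hessian estimate near the free boundary}

Let $z=x+iy$ and $W=\psi_x-i\psi_y$. The equation for $\psi$ and the $z$-derivative of $2h=\log(W\overline W)$ give
\begin{equation}\label{c2}
W_{\bar z}=-\frac{f(\psi)}2,\qquad W_z=2Wh_z+\frac{f(\psi)W}{2\overline W}\qquad\text{in }U.
\end{equation}
Locally $h=\operatorname{Re}\log W$, and therefore
\begin{equation}\label{c3}
\Delta h=4\operatorname{Re}\,\p_z\Big(\frac{W_{\bar z}}W\Big)=-\Div\Big(\frac{f(\psi)\g\psi}{|\g\psi|^2}\Big)\qquad\text{in }U.
\end{equation}
The pair $W_z,W_{\bar z}$ determines $D^2\psi$. In view of \eqref{c1}, these identities imply
\begin{equation}\label{c4}
|D^2\psi|\leq C(1+|\g h|),\qquad|\Delta h|\leq C(1+|D^2\psi|)\leq\frac Cd\qquad\text{in }U.
\end{equation}

The next lemma takes the place of the improvement of flatness.

\begin{lemma}\label{L3}
We have $|D^2\psi|\leq C\psi^{\beta-1}$ in $B_{r_1}\cap\Om_+$.
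\end{lemma}

\begin{proof}
Let $Y\in\Gamma\cap B_{2r_1}$. By \eqref{c1}, in $U$ we have
\begin{align*}
\Delta\psi^\beta&=-\beta\psi^{\beta-2}\left((1-\beta)|\g\psi|^2+\psi f(\psi)\right)\leq-c\,d^{\beta-2},\\
\Delta|X-Y|^\beta&=\beta^2|X-Y|^{\beta-2}\leq d^{\beta-2}.
\end{align*}
Thus, for a large constant $A$, the function
$$b(X)=|X-Y|^\beta+A\psi(X)^\beta$$
satisfies $\Delta b\leq-d^{\beta-2}\leq-1/d$ in $U$. On $\p U$ we have $|h-h(Y)|\leq Cb$. Indeed, on $\Gamma$ this is the H\"older continuity of $\log\ld$, while on $\p B_{4r_1}$ the function $h$ is bounded and $|X-Y|\geq2r_1$. By \eqref{c4}, for large $C$ the two functions $\pm(h-h(Y))-Cb$ are subharmonic in $U$ and nonpositive on $\p U$. The maximum principle and $\psi\leq Cd\leq C|X-Y|$ yield
\begin{equation}\label{c5}
|h(X)-h(Y)|\leq Cb(X)\leq C|X-Y|^\beta\qquad\text{for }X\in U.
\end{equation}

Now let $X\in B_{r_1}\cap\Om_+$ and $d=d(X)$, and choose $Y\in\Gamma\cap B_{2r_1}$ with $|X-Y|=d$. In $B_{d/2}(X)$ we have $|h-h(Y)|\leq Cd^\beta$ by \eqref{c5}, and $|\Delta h|\leq C/d$. So \eqref{b3} gives $|\g h(X)|\leq Cd^{\beta-1}$. By \eqref{c4} and \eqref{c1}, $|D^2\psi(X)|\leq Cd^{\beta-1}\leq C\psi(X)^{\beta-1}$.
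\end{proof}

\subsection{H\"older continuity of the gradient}

To integrate this bound we need segments in $\Om_+$, and the bound itself provides them. Write $N=\g\psi/|\g\psi|$.

\begin{lemma}\label{L4}
For every $\e\in(0,\frac12]$ there are $t_\e\in(0,r_1/2]$ and $C_\e$ with the following property. If $X\in B_{r_1/2}\cap\Om_+$ and
\begin{equation}\label{c6}
|Z-X|\leq t_\e,\qquad(Z-X)\cdot N(X)\geq\e|Z-X|,
\end{equation}
then
$$\psi(Z)>\frac{\ld_1\e}4|Z-X|\qquad\text{and}\qquad|\g\psi(Z)-\g\psi(X)|\leq C_\e|Z-X|^\beta.$$
\end{lemma}

\begin{proof}
Let $e$ be a unit vector with $e\cdot N(X)\geq\e$, and put $\kappa=\ld_1\e/4$. Then $\p_e\psi(X)\geq2\kappa$. Let $T\leq r_1/2$ be the largest number such that $\psi>0$ and $\p_e\psi>\kappa$ at $X+te$ for all $t\in[0,T)$. For $0\leq t\leq T$ we have $\psi(X+te)\geq\psi(X)+\kappa t>\kappa t$, and Lemma \ref{L3} gives
$$|\g\psi(X+te)-\g\psi(X)|\leq C\int_0^t(\kappa s)^{\beta-1}ds=:C_\e t^\beta.$$
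If $T<r_1/2$, then $\p_e\psi(X+Te)=\kappa$, which forces $C_\e T^\beta\geq\kappa$. So we may take $t_\e=\min\{r_1/2,(\kappa/C_\e)^{1/\beta}\}$.
\end{proof}

The sectors \eqref{c6} at two nearby points meet, unless they point in almost opposite directions. In that case they would leave too little room for $\Om_0$. This leads to the H\"older estimate.

\begin{lemma}\label{L5}
There is a constant $r_2\in(0,r_1)$ such that
$$|\g\psi(X)-\g\psi(X')|\leq C|X-X'|^\beta\qquad\text{for all }X,X'\in B_{r_2}\cap\Om_+.$$
\end{lemma}

\begin{proof}
{\bf Step 1.} Take $X_j\in\Om_+$ with $X_j\to0$ and $N(X_j)\to N_0$. Lemma \ref{L4} with $\e=\frac12$ shows in the limit that $\psi(Z)\geq\ld_1|Z|/8$ whenever $|Z|<t_{1/2}$ and $Z\cdot N_0>|Z|/2$. Hence $\fint_{B_r}\psi\geq cr$ for $r\leq t_{1/2}$. As $\psi(0)=0$, estimate \eqref{b2} gives constants $c_1,\bar r>0$ such that
\begin{equation}\label{c7}
|B_r\cap\Om_0|\geq c_1r^2\qquad\text{for }r\leq\bar r.
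\end{equation}

\medskip
{\bf Step 2.} Fix $\e=\min\{1/2,c_1/30\}$, $r=\min\{\bar r,t_\e/6\}$ and $r_2=\e r$. Let $X,X'\in B_{r_2}\cap\Om_+$, and write $N=N(X)$, $N'=N(X')$. We claim that $|N+N'|>4\e$.

If $Z\in B_r$ and $Z\cdot N\geq3\e r$, then $(Z-X)\cdot N\geq2\e r\geq\e|Z-X|$, so $\psi(Z)>0$ by Lemma \ref{L4}. The same holds for $N'$. Thus every $Z\in B_r\cap\Om_0$ satisfies $Z\cdot N<3\e r$ and $Z\cdot N'<3\e r$. If $|N+N'|\leq4\e$, it follows that
$$B_r\cap\Om_0\subset\{Z\mid-7\e r<Z\cdot N<3\e r\}.$$
Then $|B_r\cap\Om_0|\leq20\e r^2$, contrary to \eqref{c7}.

\medskip
{\bf Step 3.} The unit vector $e=(N+N')/|N+N'|$ satisfies $e\cdot N=e\cdot N'=|N+N'|/2>2\e$. Put $s=|X-X'|$ and $Z=X+2s\e^{-1}e$. Both $|Z-X|$ and $|Z-X'|$ are at most $3s/\e\leq6r\leq t_\e$. Both $(Z-X)\cdot N$ and $(Z-X')\cdot N'$ are at least $3s$. So $Z$ satisfies \eqref{c6} with respect to $X$ and to $X'$, and
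$$|\g\psi(X)-\g\psi(X')|\leq|\g\psi(X)-\g\psi(Z)|+|\g\psi(Z)-\g\psi(X')|\leq2C_\e(3s/\e)^\beta.$$
Since $\e$ is a fixed constant, the lemma follows.
\end{proof}

\subsection{The regularity of the free boundary}

We can now prove the main result, beginning with its $C^{1,\beta}$ part.

\begin{theorem}\label{T1}
For every compact set $D\subset\Om$ there are $r_0,C_0>0$ with the following property. Let $\psi$ be a minimizer and $X_0\in D\cap\Gamma$. In suitable orthonormal coordinates centered at $X_0$, the square $Q=(-r_0,r_0)^2$ satisfies
$$Q_+:=Q\cap\Om_+=\{(x,y)\in Q\mid y>g(x)\},$$
where $g(0)=g'(0)=0$ and $|g'(x_1)-g'(x_2)|\leq C_0|x_1-x_2|^\beta$. Moreover $\psi\in C^{1,\beta}(\overline{Q_+})$, and $|\g\psi|=\ld$ on $Q\cap\Gamma$.
\end{theorem}

\begin{proof}
By Lemma \ref{L5}, $\g\psi$ has a $C^{0,\beta}$ extension to $B_{r_2}\cap\overline{\Om_+}$. By Proposition \ref{P2}, its length on $\Gamma$ is $\ld$. Rotate so that $\g\psi(0)=\ld(0)e_2$, where $e_2=(0,1)$. Choose the constant $r_0$ so that $\bar Q\subset B_{r_2}$ and
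$$\psi_y\geq\ld_1/2,\qquad|\psi_x|\leq\psi_y/2\qquad\text{in }Q_+.$$
Along a segment in $Q$ whose direction lies in the cone $\{y\geq|x|/2\}$, the function $\psi$ is continuous and has a nonnegative derivative wherever it is positive. It is therefore nondecreasing along the segment. Since $\psi(0)=0$, we get $\psi=0$ in $Q\cap\{y\leq-|x|/2\}$. Since $0\in\overline{\Om_+}$, we get $\psi>0$ in $Q\cap\{y>|x|/2\}$. Monotonicity in $y$ now shows that $Q_+=Q\cap\{y>g(x)\}$ for a function with $|g(x)|\leq|x|/2$.

For $0<t<\ld_1r_0/4$, the level set $Q\cap\{\psi=t\}$ is a $C^1$ graph $y=\phi(x,t)$ over $(-r_0,r_0)$, with
$$0<\phi(x,t)-g(x)\leq\frac{2t}{\ld_1},\qquad\phi_x(x,t)=-\frac{\psi_x}{\psi_y}(x,\phi(x,t)).$$
As $t\to0$, both $\phi$ and $\phi_x$ converge uniformly. Hence $g\in C^1$ and
\begin{equation}\label{c8}
g'(x)=-\frac{\psi_x}{\psi_y}(x,g(x)).
\end{equation}
Thus $g'(0)=0$ and $|g'|\leq\frac12$, and Lemma \ref{L5} gives the H\"older bound for $g'$.
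\end{proof}

Because the constants are uniform, the estimate in flat discs \cite[Theorem 3.14]{CD} is a direct consequence. That theorem assumes $\rho\leq\gamma_0\sigma^{2/\beta}$, which is more restrictive than the condition below.

\begin{corollary}\label{T2}
For every compact set $D\subset\Om$ there is $\gamma_0>0$ with the following property. Let $X_0\in D\cap\Gamma$, $0<\sigma\leq\frac1{10}$ and $0<\rho\leq\gamma_0\sigma^{1/\beta}$. Suppose that, for a unit vector $\nu$,
$$\psi=0\qquad\text{in }B_\rho(X_0)\cap\{(X-X_0)\cdot\nu\geq\sigma\rho\}.$$
Then $\Gamma\cap B_{\rho/4}(X_0)$ is a $C^{1,\beta}$ graph in the direction $\nu$, and its outer normal satisfies
$$|\nu(X_1)-\nu(X_2)|\leq\sigma\left|\frac{X_1-X_2}\rho\right|^\beta.$$
The slope of the graph satisfies the same estimate with $2\sigma$ in place of $\sigma$.
\end{corollary}

\begin{proof}
Use the coordinates of Theorem \ref{T1}, and take $\gamma_0=\min\{r_0,C_0^{-1/\beta}\}$. Then $|g'(x_1)-g'(x_2)|\leq\sigma|(x_1-x_2)/\rho|^\beta$. This bounds the angle between the normals at $X_1$ and $X_2$, and proves the displayed estimate. For $|x|<\rho$ it also gives $|g'(x)|\leq\sigma$ and $|g(x)|\leq\sigma|x|$. So $x^2+g(x)^2$ increases with $|x|$, and $\Gamma\cap B_{\rho/4}$ is a single arc.

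Since $\psi>0$ in $B_\rho\cap\{y>\sigma\rho\}$, this cap does not meet $\{X\cdot\nu\geq\sigma\rho\}$. Hence $|\nu+e_2|\leq2\sigma$, for otherwise the ray through $\nu+e_2$ would contain a common point. As $\nu(0)=-e_2$, we get $|\nu(X)-\nu|\leq3\sigma\leq\frac3{10}$ on the arc. The arc is thus a graph in the direction $\nu$. Its slope is the tangent of an angle in $(-\frac\pi4,\frac\pi4)$, where the tangent is $2$-Lipschitz.
\end{proof}

For higher regularity we use two classical facts about fixed boundaries.

\medskip
{\bf(S)} \emph{Schauder regularity} \cite[Corollary 8.36, Lemma 6.18 and Theorem 6.19]{GT}. Let $j\geq1$, and let $T$ be an open $C^{j,\beta}$ boundary portion of a bounded domain $G$. Suppose that $w\in H^1(G)\cap C(\bar G)$ vanishes on $T$ and solves $\Delta w=\Div V$ with $V\in C^{j-1,\beta}(\bar G)$. Then $w\in C^{j,\beta}$ locally in $G\cup T$.

\medskip
{\bf(A)} \emph{Analytic regularity} \cite[Section 6.7]{M}. Let $\phi(x,t)$ be $C^\infty$ in a half-disc, up to its flat side $\{t=0\}$. Suppose that $\phi$ solves a second order elliptic equation which is analytic in all its arguments. Suppose also that $B(x,\phi,\phi_x,\phi_t)=0$ on $\{t=0\}$, with $B$ analytic and $\p B/\p\phi_t\neq0$. Then $\phi$ is analytic up to the flat side.

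\begin{theorem}\label{T3}
Let $\psi$ be a minimizer and $\Gamma=\Om\cap\p\{\psi>0\}$.

{\rm(1)} If $k\in\{0,1,2\}$, $\ld\in C^{k,\beta}$ and $f\in C^{1,\beta}$, then $\Gamma$ is locally a $C^{k+1,\beta}$ curve.

{\rm(2)} If $k\geq3$, $\ld\in C^{k,\beta}$ and $f\in C^{k-1,\beta}$, then $\Gamma$ is locally a $C^{k+1,\beta}$ curve.

{\rm(3)} If $\ld$ and $f$ are analytic, then $\Gamma$ is locally an analytic curve.

\noindent In particular, in {\rm(1)} and {\rm(2)} the curve is $C^{k+1,\alpha}$ for every $\alpha\in(0,\beta)$.
\end{theorem}

\begin{proof}
The case $k=0$ is Theorem \ref{T1}. Let $k\geq1$. We work in the square $Q$ of that theorem, and shrink it when necessary.

\medskip
{\bf Step 1.} The function $w=h-\log\ld$ is continuous on $\overline{Q_+}$ and vanishes on $\Gamma$. By \eqref{c3},
$$\Delta w=\Div V\ \text{ in }Q_+,\qquad V=-\frac{f(\psi)\g\psi}{|\g\psi|^2}-\g\log\ld.$$
Let $\eta\in C_0^\infty(Q)$ and $w_\delta=(|w|-\delta)^+\operatorname{sign}w$ for $\delta>0$. Then $\eta^2w_\delta$ has compact support in $Q_+$. Using it as a test function, we obtain
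$$\int_{Q_+}\eta^2|\g w_\delta|^2dX\leq C\int_{Q_+}\left(\eta^2|V|^2+w^2|\g\eta|^2\right)dX.$$
Letting $\delta\to0$ and shrinking $Q$, we conclude that $w\in H^1(Q_+)$.

\medskip
{\bf Step 2.} Suppose that $g\in C^{j,\beta}$ and $\psi\in C^{j,\beta}(\overline{Q_+})$ for some $1\leq j\leq k$. This holds for $j=1$. Then $V\in C^{j-1,\beta}(\overline{Q_+})$, and (S) shows that $h=w+\log\ld$ is $C^{j,\beta}$ up to $\Gamma$. By \eqref{c2}, $D^2\psi$ is $C^{j-1,\beta}$ up to $\Gamma$. So $\psi\in C^{j+1,\beta}(\overline{Q_+})$ in a smaller square, and $g\in C^{j+1,\beta}$ by \eqref{c8}. Induction on $j$ proves (1) and (2).

\medskip
{\bf Step 3.} Let $\ld$ and $f$ be analytic. We use the partial hodograph transform of Kinderlehrer and Nirenberg \cite{KN}, as in \cite{CD}. By Step 2, the function $\phi$ defined by $\psi(x,\phi(x,t))=t$ and $\phi(x,0)=g(x)$ is $C^\infty$ up to $t=0$ near the origin. Since $\psi_y=1/\phi_t>0$ and $\psi_x=-\phi_x/\phi_t$, problem \eqref{a1} becomes
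$$\left\{\begin{array}{ll}
\phi_t^2\phi_{xx}-2\phi_x\phi_t\phi_{xt}+(1+\phi_x^2)\phi_{tt}=f(t)\phi_t^3&\text{for }t>0,\\[3pt]
\ld(x,\phi)\phi_t-\sqrt{1+\phi_x^2}=0&\text{for }t=0.
\end{array}\right.$$
The coefficient matrix has determinant $\phi_t^2>0$, so the equation is elliptic. The derivative of the boundary operator with respect to $\phi_t$ is $\ld>0$. By (A), $g=\phi(\cdot,0)$ is analytic.
\end{proof}

\begin{remark}
The dimension enters in an essential way twice: through the logarithmic cut-off in Proposition \ref{P2}, and through the identities \eqref{c2} and \eqref{c3}. The argument does not replace the flatness theory of \cite{AC,DS} in higher dimensions.
\end{remark}

\end{document}
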